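# Extrapolated Learning in Harmonic Games: No Rate in General, a Single Limit Generically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legacci, Mertikopoulos, Papadimitriou, Piliouras and Pradelski proved that extrapolated follow-the-regularized-leader (FTRL+) approaches the set of Nash equilibria of every harmonic game, and they conjectured a linear rate. Such a rate has since been obtained under a regularity assumption. We disprove the conjecture. In one fixed three-player game, the Nash gap along a single trajectory can violate any prescribed rate, and play can fail to have a limit. On the positive side, in almost every harmonic game, FTRL+ with entropic or similar regularizers converges to a single equilibrium from every initial condition. If no player's strategy space has more than half of the total dimension, the rate is linear unless the limit lies in a countable exceptional set. This exception cannot be removed: sublinear convergence occurs in an open set of $2\times2\times2\times2$ harmonic games.

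## 1. Introduction

When players learn by repeated play, a regret bound controls their average behavior but not the strategies they use at a given round. To predict these, one needs to know that play has a limit, that the limit is an equilibrium, and how fast it is approached. The model case is that of two-player zero-sum games, where optimistic methods enjoy linear rates [12].

Harmonic games [1, 6] extend zero-sum games with a fully mixed equilibrium to any number of players. Legacci et al. [9, Theorem 4] showed that FTRL+, a template containing the optimistic and extra-gradient versions of FTRL, approaches the *set* of equilibria in every such game. This gives neither a single limit nor a rate, and they conjectured that convergence is linear [9, Section 5].

Later work has made progress under further hypotheses. Building on [3], Zhou, Dong and Wang [13] showed that optimistic methods reach an $\varepsilon$-equilibrium within $O(1/\varepsilon^2)$ rounds, and that they converge to a point if the equilibrium set is discrete. Closest to this paper, Lazarsfeld et al. [8] proved linear convergence under a regularity assumption on the equilibria reachable from the initial condition. Their assumption always holds in polymatrix games. Also, a centralized algorithm can find an $\varepsilon$-equilibrium in time polynomial in $\log(1/\varepsilon)$ [2]. We are thus led to ask:

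*Which last-iterate guarantees of FTRL+ survive when nothing is assumed about the game's equilibria?*

Our answer has three parts.

1. **In general, there is no limit and no rate** (Theorem 1). With three players, play may circle a continuum of equilibria forever, and a single trajectory may violate any prescribed rate. Moreover, the best-iterate exponent $1/2$ is optimal.
2. **In almost every game, every trajectory has a limit** (Theorem 2). This covers games with a continuum of equilibria. In balanced games, the rate is linear at all but countably many possible limits.
3. **The conjecture also fails on an open set of games** (Theorem 3). So no generic condition on the game can guarantee a linear rate from all initial conditions.

The first result differs from the lower bound of Cai et al. [5], which excludes rates that are *uniform over games* by choosing a different zero-sum game for each horizon. Theorem 1 excludes asymptotic rates whose constants depend on both the game and the trajectory.

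## 2. Preliminaries

### 2.1. Harmonic games

Consider a finite game with $N$ players. Player $i$ has $d_i+1\ge2$ actions, a simplex $\mathcal X_i$ of mixed strategies, a payoff $u_i$, and a payoff vector $v_i(x)=(u_i(\alpha;x_{-i}))_\alpha$. Put $d=\sum_i d_i$. We call the game *balanced* if $d_i\le d/2$ for all $i$, as happens when all players have equally many actions. The *Nash gap* is
$$\operatorname{gap}(x)=\max_{i,\alpha}\,[u_i(\alpha;x_{-i})-u_i(x)].$$
It is Lipschitz and vanishes at equilibria, so a lower bound on the gap also gives one on the distance to the equilibrium set.

By [9, Proposition A.4], a game is *harmonic* if and only if there are weights $m_i>0$ and a fully mixed *center* $q$ such that
$$\sum_i m_i\langle v_i(x),x_i-q_i\rangle=0\quad\text{for all }x.\tag{HG}$$
For fixed action sets, $m$ and $q$, these games form a vector space $\mathcal H$. The phrase "almost every game" refers to Lebesgue measure on $\mathcal H$.

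### 2.2. Extrapolated FTRL

Each player has a continuous, $K_i$-strongly convex regularizer $h_i$, with choice map $Q_i(y_i)=\arg\max_{x_i}\{\langle y_i,x_i\rangle-h_i(x_i)\}$. Given learning rates $\eta_i$, a coefficient $\lambda\in[0,1]$ and initial scores $y_{1/2}=y_1$, the players use $x_t=Q(y_t)$, where
$$\begin{aligned}y_{i,n+1/2}&=y_{i,n}+\eta_i\,[\lambda v_i(x_n)+(1-\lambda)v_i(x_{n-1/2})],\\ y_{i,n+1}&=y_{i,n}+\eta_i\,v_i(x_{n+1/2}).\end{aligned}\tag{FTRL+}$$
The choice $\lambda=0$ gives the optimistic method, and $\lambda=1$ the extra-gradient method. The rates are *admissible* if they satisfy the condition of [9],
$$\eta_i\le m_iK_i\,[2(N+2)\max_jm_jG_j]^{-1},$$
where $G_j$ is the Lipschitz modulus of $v_j$.

Adding a constant to all entries of $y_i$ or $v_i$ does not affect play. We therefore identify these vectors with their projections on $\mathcal T_i=\{\xi:\sum_\alpha\xi_\alpha=0\}$. We use two classes of regularizers.

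- A regularizer is *symmetric* if it is invariant under permutations of the actions and is $C^2$ near the barycenter. The entropic, Tsallis and Euclidean regularizers are examples.
- It is *steep analytic* if $Q_i$ is an analytic diffeomorphism from $\mathcal T_i$ onto the relative interior of $\mathcal X_i$. The entropic regularizer and the Tsallis regularizers of order in $(0,1)$ are examples.

## 3. Worst-case analysis: No limit and no rate

Our main result shows that convergence to the equilibrium set is all that holds in general.

**Theorem 1.** *Let $\beta\in(1/2,1)$. There is a symmetric harmonic game with three players and 20 actions per player that has the following property. Suppose the players run (FTRL+) with any common symmetric regularizer, any common learning rate $\eta>0$, and any $\lambda\in[0,1]$.*

*(a) From some initial condition, $x_n$ does not converge, and $\inf_n n^{\beta}\operatorname{gap}(x_n)>0$.*

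*(b) For every positive sequence $\varepsilon_n\to0$, there is an initial condition for which*
$$\limsup_{n\to\infty}\ \operatorname{gap}(x_n)/\varepsilon_n=\infty .$$

*For the entropic regularizer, each conclusion also holds from the default initialization $y_1=0$ in an arbitrarily small harmonic perturbation of the game. In (b), this perturbation depends on $(\varepsilon_n)$.*

The proof gives the same conclusions for the leading states $x_{n+1/2}$. In particular, they apply to optimistic multiplicative weights started from uniform play. Adding dummy players extends the theorem to all $N\ge3$. Two-player games are polymatrix, so [8] shows that three players are needed.

For admissible rates and steep analytic regularizers, the squared gaps are summable (Lemma A.1), so the best of the first $n$ iterates has gap $o(n^{-1/2})$. By part (a), no larger exponent holds in all harmonic games.

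The proof, given in Appendix B, encodes a quadratic vector field $V$ on $\mathbb R^{10}$ in a game. Write $Y=(p,r,z,\zeta,w,a,b,c)$ with $z,w\in\mathbb C$, and put $\kappa=\beta+\frac12$, $S=|z|^2+\kappa\zeta^2$ and $g=\operatorname{Re}z$. The field is
$$\begin{aligned}&V^p=r^2,&&V^r=S-pr,&&V^z=(\mathrm i-1)rz,&&V^\zeta=-\kappa r\zeta,\\&V^w=\mathrm i\zeta w,&&V^a=ca+gb,&&V^b=-cb-ga,&&V^c=b^2-a^2.\end{aligned}\tag{1}$$
Direct expansion gives $\langle Y,V(Y)\rangle=0$.

The variables $(p,r,z,\zeta)$ form a *clock* that slows down polynomially. It turns $w$ at a speed that is square-summable but not summable, which yields (a). The variables $(a,b,c)$ form an Euler *top*, which flips between two saddles. The sign of $g$ during one flip determines the direction of the next. Between two opposite directions lies a trajectory that never flips again, and nearby trajectories wait as long as we please. Repeating this choice yields (b).

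Building dynamics from energy-conserving quadratic components is an idea used by Tao [11], and other embeddings of dynamical systems in games appear in [4]. Prescribing waiting times by nested intervals is a classical technique of symbolic dynamics [10].

## 4. Generic analysis: Pointwise and linear convergence

Non-convergence is confined to a null set of games.

**Theorem 2.** *Fix $N\ge3$, the action sets, $m$, $q$, steep analytic regularizers, learning rates and $\lambda$. The following holds for almost every game in $\mathcal H$ for which the rates are admissible.*

*(a) From every initial condition, $x_n$ converges to a single Nash equilibrium $x^*$.*

*(b) If the game is balanced, there is a countable set $\Sigma$ of equilibria, with $q\notin\Sigma$, such that every trajectory with $x^*\notin\Sigma$ satisfies $\|x_n-x^*\|=O(\rho^n)$ for some $\rho<1$. For entropic regularizers, $\Sigma$ is finite.*

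Part (a) does not follow from discreteness of the equilibrium set. By (HG), the field $(m_iv_i)_i$ is tangent to the spheres around $q$. When $d$ is odd, the hairy ball theorem therefore puts an equilibrium on every small sphere. We show instead that, in generic balanced games, each level set of the energy of [9] contains only countably many equilibria. Unbalanced games need one further argument.

The set $\Sigma$ cannot be dropped from the statement.

**Theorem 3.** *Consider four players with two actions each, equal weights $m_i$ and a uniform center. Fix entropic regularizers, $\lambda\in[0,1]$ and a sufficiently small common learning rate. There is a nonempty open subset of $\mathcal H$ in which every game has a convergent trajectory of (FTRL+) with $\operatorname{gap}(x_n)^{1/n}\to1$.*

The slow trajectories converge to a point where a curve of equilibria changes stability, a "bifurcation without parameters" in the sense of [7]. Both theorems are proved in Appendix C.

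## 5. Concluding remarks

The convergence theorem of [9] cannot be strengthened to a limit or to a rate in all harmonic games. Outside a null set of games there is always a limit, and in balanced games a sublinear rate requires one of countably many limits. The slow trajectories in Theorems 1(b) and 3 are found by shooting arguments. We have not proved that, in almost every game, the initial conditions attracted to $\Sigma$ form a null set. This almost-everywhere form of the conjecture remains open.

## Appendix A. The energy inequality

Let
$$E(y)=\sum_i\frac{m_i}{\eta_i}\,[h_i(q_i)+h_i^*(y_i)-\langle y_i,q_i\rangle]\ge0,$$
where $h_i^*$ is the convex conjugate of $h_i$, so that $\nabla h_i^*=Q_i$. Put $A_n=\|x_{n+1/2}-x_n\|^2$, $B_n=\|x_{n+1}-x_{n+1/2}\|^2$, $L=\max_im_iG_i$ and $K=\min_im_iK_i/\eta_i$. For admissible rates, the one-step bound in the proof of [9, Proposition D.2] gives
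$$E(y_{n+1})+\tfrac{NL}2B_n\le E(y_n)+\tfrac{NL}2B_{n-1}-\tfrac K4(A_n+B_n).\tag{A.1}$$
Its derivation does not depend on the value of $y_1$.

**Lemma A.1.** *For admissible rates and steep analytic regularizers, $y_n$ is bounded, $E(y_n)$ converges, and $\sum_n(\|v(x_n)\|^2+\|v(x_{n+1/2})\|^2)<\infty$.*

*Proof.* By (A.1), $A_n+B_n$ is summable and $E(y_n)$ converges. The function $E$ is coercive, because $h_i^*(y_i)\ge\max_\alpha y_{i\alpha}-\max h_i$ and $q_i$ is fully mixed. So $y_n$ is bounded. Since $Q^{-1}$ is Lipschitz on compact sets, $\|v(x_{n+1/2})\|=O(\|x_{n+1}-x_n\|)$. The Lipschitz continuity of $v$ completes the proof. ∎

## Appendix B. Worst-case analysis

### B.1. From the vector field to a game

Let $\mathsf B$ be the symmetric bilinear map with $\mathsf B(Y,Y)=V(Y)$. The actions of each player are the pairs $(k,\pm)$ with $1\le k\le10$. Set $\varphi(k,\pm)=\pm e_k\in\mathbb R^{10}$, extend $\varphi$ linearly to mixed strategies, and define
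$$u_i(x)=\langle\varphi(x_i),\mathsf B(\varphi(x_j),\varphi(x_l))\rangle,\qquad\{i,j,l\}=\{1,2,3\}.$$
Polarizing $\langle Y,V(Y)\rangle=0$ gives $u_1+u_2+u_3=0$. Since $\varphi$ vanishes at the uniform strategy, (HG) holds with $m_i=1$ and $q$ uniform.

Suppose all players have the scores $(\langle\varphi(\alpha),s\rangle)_\alpha$ for some $s\in\mathbb R^{10}$. This form is preserved by (FTRL+). Moreover, $\varphi(x_i)=\nabla G(s)$, where $G(s)=h^*((\langle\varphi(\alpha),s\rangle)_\alpha)$.

By the inverse function theorem, $G$ is $C^2$ near $0$ with positive definite Hessian. It is invariant under permutations and sign changes of the coordinates. Hence $\nabla^2G(0)=\gamma I$ with $\gamma>0$, and $\partial_kG=0$ wherever $s^k=0$.

Put $Y=\eta\gamma^2s$ and $\Psi(Y)=\eta^2\gamma^3(G(s)-G(0))$, and write $X_t=\nabla\Psi(Y_t)$ and $V_t=V(X_t)$. Because $V$ is homogeneous of degree two, (FTRL+) becomes
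$$Y_{n+1/2}=Y_n+\lambda V_n+(1-\lambda)V_{n-1/2},\qquad Y_{n+1}=Y_n+V_{n+1/2}.\tag{B.1}$$
For every $\delta>0$, there is $\delta'\in(0,\delta]$ such that, on the ball $|Y|\le\delta'$,
$$\|\nabla^2\Psi-I\|\le\delta,\qquad|\partial_k\Psi(Y)-Y^k|\le\delta|Y^k|\quad\text{for all }k,\tag{B.2}$$
and every action has probability at least $1/40$. On this ball, $\operatorname{gap}(x_t)$ is at least a fixed positive multiple of $|V_t|$.

**The default initialization.** Take the entropic regularizer and a small desired starting point $s_1$. Put $\sigma_k=\tanh s_1^k$, and perturb the game by setting $\varphi(k,\pm)=(\sigma_k\pm1)e_k$. Parametrize the scores as $(\langle\varphi(\alpha),s-s_1\rangle)_\alpha$, so that they are initially zero. Then
$$G(s)=\log\sum_\alpha e^{\langle\varphi(\alpha),s-s_1\rangle}.$$
We still have $\partial_kG=0$ on $\{s^k=0\}$, since $(1+\sigma_k)/(1-\sigma_k)=e^{2s_1^k}$. In particular, $\varphi$ vanishes at the fully mixed strategy played at $s=0$, so the perturbed game is harmonic. By continuity, (B.2) holds uniformly over $|Y_1|\le\delta'$ if $\delta'$ is small.

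Below we use only (B.1), (B.2) and the continuous dependence of each $Y_t$ on $Y_1$. The argument therefore covers this variant as well.

**Conventions.** Constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $\beta$, and $\delta$ is sufficiently small in terms of $\beta$. Unsubscripted coordinates are those of $Y_n$, and a superscript $+$ denotes time $n+1$.

Fix $0<P\le\delta'/20$. We start from $p_1=P$, $z_1=\delta P$ and $r_1=S_1/P$. The other coordinates are as follows.

- For (a): $\zeta_1=\delta P$, $w_1=4P$ and $a_1=b_1=c_1=0$.
- For (b): $\zeta_1=w_1=0$ and $(a_1,b_1,c_1)=(\theta\delta P,0,P)$, with $\theta\in[-1,1]$ to be chosen.

In both cases $|Y_1|\le\delta'/4$.

### B.2. One-step estimates

**Lemma B.1.** *All $Y_t$ lie in the ball $|Y|\le\delta'$, and*
$$\Psi(Y_1)-\sum_{m<n}|Y_{m+1/2}-Y_m|^2\le\Psi(Y_n)\le\Psi(Y_1).$$

*Proof.* Suppose this holds up to time $n$. Since $\Psi(Y)=(\frac12+O(\delta))|Y|^2$, we have $|Y_n|\le2|Y_1|\le\delta'/2$. The increments in (B.1) are $O(\delta'^2)$, so $Y_{n+1/2}$ and $Y_{n+1}$ lie in the ball.

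Write $A'_m=|Y_{m+1/2}-Y_m|^2$ and $B'_m=|Y_{m+1}-Y_{m+1/2}|^2$, so that $B'_0=0$. Expand $\Psi$ at $Y_{m+1/2}$ and use $\langle X_{m+1/2},V_{m+1/2}\rangle=0$ to get
$$\Psi(Y_{m+1})-\Psi(Y_m)=(\tfrac12+O(\delta))B'_m-(\tfrac12+O(\delta))A'_m.$$
The map $V\circ\nabla\Psi$ is $C\delta$-Lipschitz on the ball, so $B'_m\le C\delta^2(A'_m+B'_{m-1})$. Hence $\sum_{m\le n}B'_m\le C\delta^2\sum_{m\le n}A'_m$. Summing over $m\le n$ gives the claim at time $n+1$. ∎

Write $\omega=(a,b)$. We assign a weight to each of the following blocks of coordinates:
$$W^z=|z|,\qquad W^\zeta=|\zeta|,\qquad W^w=|w|,\qquad W^\omega=|\omega|,$$
$$W^r=|r|+S/\delta,\qquad W^a=|a|+|z||\omega|/\delta,\qquad W^b=|b|+|z||\omega|/\delta.$$

**Lemma B.2.** *For each of these blocks $J$, both $Y^J$ and $W^J$ change by $O(\delta W^J_t)$ between times $t$ and $t+\frac12$. Moreover, $|p_{n+1/2}-p_n|\le C(W_n^r)^2$ and $|c_{n+1/2}-c_n|\le C|\omega_n|^2$.*

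*Proof.* By (1) and (B.2), $|V_t^J|\le C_0\delta W_t^J$ for a constant $C_0$. By (B.1), the change in $Y^J$ is at most $2\max_{t-1\le t'\le t}|V^J_{t'}|$.

We use induction on $t$, the case $t=\frac12$ being trivial. The claim at earlier times gives $W^J_{t'}\le2W^J_t$ for $t-1\le t'\le t$. So $Y^J$ changes by at most $4C_0\delta W_t^J$. This bounds the changes of the first four weights, and then of the last three. The final assertion follows from $|V^p_t|\le C(W^r_t)^2$ and $|V^c_t|\le C|\omega_t|^2$. ∎

Let $R_n=|(a_n,b_n,c_n)|\le\delta$. Substituting Lemma B.2 and (B.2) into $V_{n+1/2}$ yields
$$\begin{aligned}a^+&=a+ca+gb+O\big(\delta R_n|a|+\delta|z||\omega|\big),\\ b^+&=b-cb-ga+O\big(\delta R_n|b|+\delta|z||\omega|\big),\\ c^+&=c+b^2-a^2+O(\delta|\omega|^2).\end{aligned}\tag{B.3}$$

### B.3. The clock and the proof of Theorem 1(a)

**Lemma B.3.** *Let $n_*=1/(\delta^2P)$. The modulus $|z_n|$ decreases, and*
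$$P\le p_n\le2P,\qquad0\le\zeta_n\le|z_n|,\qquad r_n\asymp\frac{|z_n|^2}P\asymp\frac1{n+n_*}.$$
*Moreover,*
$$z^+=z\,(1+(\mathrm i-1)r+O(\delta r)),\qquad\zeta^+=\zeta\,(1-\kappa r+O(\delta r)).\tag{B.4}$$

*Proof.* Put $\rho=Pr/S$. We show by induction that $p\in[P,2P]$, $\rho\in[\frac14,2]$ and $0\le\zeta\le|z|\le\delta P$. These bounds give $W^r\le5r$ and $r=O(\delta^2P)$. Lemma B.2 then yields (B.4), together with
$$p^+=p+(1+O(\delta))r^2,\qquad r^+=r-pr+S+O(\delta S).$$
Since $\kappa>1$, the bounds on $\zeta$ and $z$ persist. Next,
$$\rho^+=\rho+P\,(1-\rho p/P+O(\delta)).$$
This increment is $O(P)$. It is positive for $\rho\le\frac13$ and negative for $\rho\ge\frac32$, so $\rho^+\in[\frac14,2]$.

Finally, $S-S^+\ge rS\ge Pr^2/2$. The total increase of $p$ is therefore $O(S_1/P)=O(\delta^2P)$, which closes the induction.

We now have $r\asymp|z|^2/P$. So (B.4) gives $|z^+|^{-2}-|z|^{-2}\asymp1/P$, and summing proves the lemma. ∎

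*Proof of Theorem 1(a).* The coordinates $a,b,c$ remain zero. By (B.4),
$$\zeta_n/\zeta_1=(|z_n|/|z_1|)^{\kappa+O(\delta)}.$$
Since $1<\kappa<2\beta$, Lemma B.3 gives
$$\inf_nn^\beta\zeta_n>0,\qquad\sum_n\zeta_n^2\le C\zeta_1^2n_*=CP.$$
We also have $|V_t|\le C(|z_t|^2+P\zeta_t)$, so $\sum_t|V_t|^2\le CP^3$. As $|Y_1|^2\ge17P^2$, Lemma B.1 gives $|Y_n|^2\ge16P^2$. The coordinates other than $w$ contribute at most $5P^2$, so $|w_n|\ge3P$.

It follows that $|V_n|\ge P\zeta_n$, which is the asserted bound on the gap. Furthermore, $w^+=w(1+\mathrm i\zeta+O(\delta\zeta))$. So the argument of $w_n$ increases by steps that tend to zero and have infinite sum. Thus $Y_n$ does not converge. Since $\nabla\Psi$ is bi-Lipschitz and $X_n$ is a linear function of $x_n$, neither does $x_n$. ∎

### B.4. The top

Call $n_0$ a *launch* of size $R=R_{n_0}>0$ if, at that time,
$$c\ge0,\qquad|a|\le\delta R,\qquad|z|\le\delta R.$$
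Define three subsequent times, each equal to $\infty$ if it does not exist:

- $n_1$ is the first $n\ge n_0$ with $c_n\ge R/2$;
- $n_2$ is the first $n>n_1$ with $c_n<R/2$;
- $n_3$ is the first $n>n_2$ with $c_n\le0$.

If $n_3<\infty$, we say that the top *flips* with sign $\operatorname{sgn}a_{n_3}$.

The relations (B.3) are invariant under $(a,b,c,g)\mapsto(b,a,-c,-g)$. This substitution defines *mirror launches* and their flips, and the next two lemmas apply to them as well.

**Lemma B.4.** *After a launch of size $R$, we have $R_n=(1+O(\delta))R$ on $[n_0,n_3]$, and the following hold.*

1. *$n_1\le n_0+2/R$. On $[n_0,n_1]$, we have $|a|\le C\delta R$, and $c$ increases by at least $R^2/3$ per step.*
2. *If $n_1\le m\le n\le n_2$, then $|b_n|\le2Re^{-R(n-m)/4}+C|z_m|$.*
3. *If $n_2<\infty$, then $n_3\le n_2+2/R$. For $n\in[n_2,n_3]$,*
$$|b_n|\le C(|b_{n_2}|+|z_{n_2}|),\qquad|b_n|\le\tfrac R{10},\qquad|a_n|\ge\tfrac R2,\qquad V^c_n,\,V^c_{n+1/2}\le-\tfrac{R^2}3.$$
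4. *If $|a_n|>|b_n|$ for some $n\in[n_1,n_2]$, then the top flips with sign $\operatorname{sgn}a_n$.*

*Proof.* We argue as long as $R_n\in[0.9R,1.1R]$, and remove this restriction at the end. Put $D=a^2-b^2$. Since $|z|\le\delta R$, (B.3) gives
$$R_{n+1}^2-R_n^2=O(\delta R|\omega|^2),\qquad D^+-D=(2c+O(\delta R))|\omega|^2,\tag{B.5}$$
and
$$|a^+|\le(1+CR)|a|+CR|z|,\qquad|b^+|\le(1+CR)|b|+CR|z|.\tag{B.6}$$
Note also that $|\omega|^2\ge R^2/2$ whenever $|c|\le R/2+CR^2$.

*Before $n_1$.* For $2/R$ steps after the launch, (B.6) gives $|a|\le C\delta R$. While $c<R/2$, the last line of (B.3) then gives $c^+-c\ge R^2/3$. This proves item 1.

*From $n_1$ to $n_2$.* Here $|b^+|\le(1-R/4)|b|+CR|z|$, which proves item 2. By (B.5),
$$D^+-D\ge\tfrac R2|\omega|^2\ge\tfrac R2|D|\qquad(n_1\le n<n_2).\tag{B.7}$$

*From $n_2$ to $n_3$.* Suppose $n_2<\infty$. At time $n_2-1$, we have $c\le R/2+CR^2$, and $c$ is about to decrease. Hence $|\omega|^2\ge R^2/2$ and $D\ge-C\delta|\omega|^2$, so $|a|\ge R/3$.

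By (B.6) and item 1, this forces $R(n_2-n_1)\ge C^{-1}\log(1/\delta)$. Item 2 now gives $|b_{n_2}|\le C\delta^{1/C}R$. The two bounds on $b$ in item 3 follow from (B.6) for the next $2/R$ steps. While $|c|\le R/2$, they imply the bounds on $a$ and $V^c$, and hence the bound on $n_3$.

*Removing the restriction.* The first and last phases have length $O(1/R)$, and (B.7) telescopes over the middle phase. Thus $\sum|\omega_n|^2\le CR$. By (B.5), $R_n=(1+O(\delta))R$, so $R_n$ cannot leave $[0.9R,1.1R]$.

*Item 4.* A positive $D$ grows geometrically by (B.7), so $n_2<\infty$. The inequality $|a|>|b|$ persists up to $n_3$. While it holds, $a^+=(1+O(R))a$, so $a$ keeps its sign. ∎

**Lemma B.5.** *Fix $\delta$, $P$, an upper bound on $n_0$ and a positive lower bound on $R$. If a flip with sign $\sigma$ occurs and $n_3$ is sufficiently large, then $n_3$ is a mirror launch. If in addition $|g_{n_3}|\ge0.9|z_{n_3}|$, then the next flip occurs and has sign $-\sigma\operatorname{sgn}g_{n_3}$.*

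*Proof.* Apply Lemma B.4(2) with $m=\lfloor n_2/2\rfloor$, and then Lemma B.4(3). Together with Lemma B.3, this shows that $|b_{n_3}|+|z_{n_3}|\to0$ uniformly as $n_3\to\infty$. The first assertion follows.

For the second, the sign changes $(a,b)\mapsto(-a,-b)$ and $(b,g)\mapsto(-b,-g)$ preserve (B.3). So we may assume $\sigma=1$ and $g_{n_3}>0$.

Put $Z=|z_{n_3}|$ and $M=\lceil\sqrt{n_2}\rceil$. By Lemma B.3, $\log(1/Z)=O(\log n_2)$ for large $n_2$, and $z_n=(1+o(1))z_{n_3}$ on the window $|n-n_2|\le M$. In particular, $g_n\ge0.8Z$ on this window.

*Step 1: The coordinate $a$ dominates well before the flip.* Suppose $D_{n_2-M}\le0$. By (B.7), $|D|$ then shrinks by a factor $1-R/2$ per step on $[n_1,n_2-M]$, and $|\omega|^2\le2|D|/R$ at time $n_2-M-1$. So $|\omega|$ is exponentially small in $n_2$ at that time. It grows by at most a factor $1+CR$ per step, which contradicts $|a_{n_2}|\ge R/2$. Hence $a>|b|$ on $[n_2-M,n_3]$.

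*Step 2: The clock sets the sign of $b$.* Put $\rho=-b/a$. Within the window, and while $|\rho|\le1$, (B.3) shows that $a$ stays positive and that
$$\rho^+=(1-2c+O(\delta R))\,\rho+(1+O(\delta))\,g.\tag{B.8}$$
The multiplier of $\rho$ is positive, and the last term is at least $Z/2$. Before $n_2$, the multiplier is at most $1-R/2$. Therefore
$$\rho_{n_2}\ge Z/2-(1-R/2)^M>0.$$
At all later times, $\rho\ge Z/2$ for as long as (B.8) applies.

*Step 3: This sign is amplified.* Let $n_1',n_2'$ be the times associated with the mirror launch at $n_3$. Let $n'$ be the first time after $n_3$ at which $|\rho|>1$. By Lemma B.4(1) and (3), $n_1'<n'\le n_2'$.

From $n_1'$ until $n'$, the multiplier in (B.8) is at least $1+R/2$. So $\rho$ exceeds $1$ within $O(R^{-1}\log n_2)$ steps after $n_2$, which is inside the window. Thus $b_{n'}<-|a_{n'}|$. The mirror form of Lemma B.4(4) gives a flip with sign $-1$. ∎

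### B.5. Proof of Theorem 1(b)

Let $\psi_n$ be the argument of $z_n$, lifted to $\mathbb R$ with $\psi_1=0$. By Lemma B.3, $\psi_{n+1}-\psi_n\asymp1/(n+n_*)$, so $\psi_n\to\infty$ uniformly in $\theta$. Interpolate $c_n$ and $\psi_n$ linearly between integer times. Both interpolants are jointly continuous in time and $\theta$.

Set $\tau_0=1$, and let $\tau_k(\theta)$ be the $k$-th zero of $c$. Choose $T_k\to\infty$ such that $\varepsilon_n\le8^{-k}$ for all $n\ge T_k$. We construct compact intervals $[-1,1]=I_0\supset I_1\supset\cdots$ with three properties.

1. For $\theta\in I_k$, the first $k$ flips occur, and $\lceil\tau_k\rceil$ is a launch of size at least $2^{-k}P$ (a mirror launch if $k$ is odd).
2. The function $\tau_k$ is continuous on $I_k$, and $\tau_k\ge T_k$ if $k\ge1$.
3. At the two endpoints of $I_k$, flip $k+1$ occurs with opposite signs.

For $k=0$, this follows from the initial condition and Lemma B.4(4).

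Suppose $I_k$ is given, and let $U\subset I_k$ be the set where flip $k+1$ occurs. By Lemma B.4, the interpolant $c$ does not vanish between consecutive flips, and it crosses zero at each flip with one-sided slopes bounded away from zero. Hence $U$ is relatively open, $\tau_{k+1}$ is continuous on $U$, and the sign of the flip is locally constant. For the same reason, $\tau_{k+1}(\theta)\to\infty$ as $\theta$ approaches a point of $I_k\setminus U$.

By property 3, the component of $U$ containing the left endpoint has the form $[\theta_0,\theta^*)$ with $\theta^*\in I_k\setminus U$. The flip has a constant sign on this component. As $\theta\uparrow\theta^*$, the phase $\psi$ at time $\tau_{k+1}(\theta)$ varies continuously and tends to infinity. So there are compact intervals in $[\theta_0,\theta^*)$, arbitrarily close to $\theta^*$, at whose endpoints this phase equals $0$ and $\pi$ modulo $2\pi$.

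Let $I_{k+1}$ be such an interval, on which $\tau_{k+1}$ exceeds both $T_{k+1}$ and the threshold of Lemma B.5. That threshold is uniform in $\theta$, because $\tau_k$ is bounded on $I_k$. Lemmas B.4 and B.5 give properties 1–3 for $k+1$.

Finally, take $\theta\in\bigcap_kI_k$. At $n=\lceil\tau_k\rceil\ge T_k$, Lemma B.4(3) gives
$$|V_n|\ge4^{-k}P^2/3\ge2^k\varepsilon_nP^2/3 .$$
Since $\operatorname{gap}(x_n)$ is at least a fixed multiple of $|V_n|$, the theorem follows. ∎

## Appendix C. Generic analysis

### C.1. Linearization

We work in the score space $\prod_i\mathcal T_i\cong\mathbb R^d$. Write $x=Q(y)$, $\xi=x-q$, and
$$f(y)=(\eta_iv_i(x))_i,\qquad\ell(y)=\nabla E(y)=(m_i\xi_i/\eta_i)_i .$$
The zeros of $f$ correspond to the fully mixed equilibria, and (HG) reads $\langle\ell,f\rangle=0$. At a zero $y$, the matrix $M=Df(y)$ has zero diagonal blocks and satisfies $\ell^\top M=0$.

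Let $F$ be the update map $(y_n,y_{n-1/2})\mapsto(y_{n+1},y_{n+1/2})$. Triangularizing $M$ shows that each of its eigenvalues $\nu$ contributes two eigenvalues of $DF(y,y)$, namely the roots of
$$z^2-(1+(2-\lambda)\nu+\lambda\nu^2)z+(1-\lambda)\nu=0 .$$
For small $\nu$, these are
$$z_+(\nu)=1+\nu+\nu^2+O(\nu^3),\qquad z_-(\nu)=O(\nu).\tag{C.1}$$

For singular $M$, discard one copy of the eigenvalue $1$ and define
$$\Delta(M)=\prod_{j,l}(1-z_jz_l),$$
where the product runs over all ordered pairs of the remaining eigenvalues. This is a polynomial in the entries of $M$. We use two facts.

**(F1)** If $\Delta(M)\ne0$, then $0$ is a simple eigenvalue of $M$, and none of the remaining $z_j$ has modulus one. This holds because the $z_j$ are closed under conjugation.

**(F2)** If $0$ is a simple eigenvalue of $M$, then $\Delta(tM)\neq0$ for small $t>0$. Indeed, products involving $z_-$ are small. For nonzero $\nu,\nu'$, we have
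$$z_+(t\nu)z_+(t\nu')=1+t(\nu+\nu')+t^2(\nu^2+\nu\nu'+\nu'^2)+O(t^3),$$
and the coefficients of $t$ and $t^2$ cannot both vanish.

Call a zero with $x\ne q$ *regular* if $\Delta(M)\ne0$. Near a regular zero $y$, the identity $\langle\ell,f\rangle=0$ shows that $f$ vanishes exactly where its projection on $\ell(y)^\perp=\operatorname{range}M$ does. By the implicit function theorem, the zeros form a smooth curve tangent to $\ker M$. Since the eigenvalue $0$ is simple, $\ell(y)$ is not orthogonal to $\ker M$. Thus *a regular zero is isolated among the zeros with the same energy*.

### C.2. Proof of Theorem 2

Call player $i$ *active* at $x$ if $\xi_i\ne0$. In the payoffs defined below, $\xi'=x'-q$ is the variable, and all unspecified payoffs are zero.

*Step 1: At least two active players.* At such a point $x$, we claim that the linear map sending a game in $\mathcal H$ to $(m_iv_i(x))_i$ has range $\xi^\perp$. The range lies in $\xi^\perp$ by (HG). For $i\neq j$ and any matrix $C$, the game
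$$m_iu_i=-m_ju_j=\langle\xi_i',C\xi_j'\rangle$$
belongs to $\mathcal H$. A vector $\omega$ orthogonal to the images of all these games satisfies $\omega_i\xi_j^\top=\xi_i\omega_j^\top$ for all $i\ne j$. With two active players, this makes $\omega$ a multiple of $\xi$, which proves the claim.

Fix a set $J$ of at least two players. Let $\mathcal I_J$ consist of the pairs (game, zero of $f$) with active set $J$. By the claim, $\mathcal I_J$ is an analytic vector bundle over the corresponding set of scores, and
$$\dim\mathcal I_J=\dim\mathcal H+\sum_{i\in J}d_i-(d-1).$$
If some player is inactive, this dimension is at most $\dim\mathcal H$. Sard's theorem, applied to the projection $\mathcal I_J\to\mathcal H$, then shows that almost every game has only countably many zeros with active set $J$.

*Step 2: All players active.* Write $\mathcal I$ for the bundle in this case, so that $\dim\mathcal I=\dim\mathcal H+1$. Fix $y$. We first show that every $M$ with zero diagonal blocks and $\ell^\top M=0$ occurs in the fiber over $y$.

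For distinct $i,j,l$, the game
$$m_iu_i=-m_lu_l=\langle\xi_i',C(\xi_j'-\xi_j)\rangle\,\langle\xi_l,\xi_l'\rangle/|\xi_l|^2$$
is harmonic and has $v(x)=0$. The only nonzero blocks of its Jacobian at $x$ are
$$m_i\partial_jv_i=C,\qquad m_l\partial_jv_l=-\xi_l\xi_i^\top C/|\xi_l|^2 .$$
For fixed $j$ and $l$, sums of these games match all blocks of column $j$ except the one in row $l$. The remaining discrepancy is annihilated by $\xi_l^\top$, so it is matched by exchanging the roles of $i$ and $l$. Since $DQ$ is block diagonal and invertible, every $M$ of the stated form occurs.

By Step 1, the projection $\mathcal I\to\mathcal H$ is a submersion exactly where $\operatorname{rank}M=d-1$. Components of $\mathcal I$ without such a point have null image, by Sard's theorem.

In any other component, take $M$ of rank $d-1$, with kernel spanned by $k$. Every block of $\ell$ is nonzero, so there is an invertible block-diagonal matrix $T$ with $\langle\ell,T^{-1}k\rangle\ne0$. Then $0$ is a simple eigenvalue of $MT$, and all the matrices $tMT$ occur in the same fiber. By (F2), the analytic function $\Delta$ is not identically zero on this component.

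At each zero of $\Delta$, some partial derivative of $\Delta$ (possibly of order zero) therefore vanishes and has nonzero gradient. So $\{\Delta=0\}$ is covered by countably many manifolds of dimension $\dim\mathcal H$. By Sard's theorem again, almost every game has only countably many non-regular zeros at which all players are active.

*Step 3: At most one active player.* Expanding (HG) at $q$ shows that $v(q)=0$ and that $A=(m_i\partial_jv_i(q))_{i,j}$ is skew-symmetric with zero diagonal blocks. The games of Step 1 realize every such matrix.

If $\xi_{-i}=0$, then $v_i(x)=0$ and $m_jv_j(x)=A_{ji}\xi_i$. Such a point is thus an equilibrium exactly when $A_{-i,i}\xi_i=0$. For almost every game, each $A_{-i,i}$ has maximal rank. Its kernel is then trivial unless $d_i>d/2$, which can hold for at most one player, say player 1.

Let $\mathcal L$ be the set of zeros with at most one active player. In the balanced case, it consists of the center alone. Otherwise,
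$$\mathcal L=\{y:\ \xi_{-1}=0,\ \xi_1\in\ker A_{-1,1}\}.$$

*Step 4: Convergence to a point.* By Lemma A.1, $y_n$ is bounded and its increments tend to zero. So its limit set $\Omega$ is nonempty, compact and connected. By the same lemma, $\Omega$ consists of zeros of $f$ with equal energy. By Section C.1 and Steps 1–2, $\Omega\setminus\mathcal L$ is countable.

A connected set with more than one point has uncountably many points in every neighborhood of each of its points. Since $\mathcal L$ is closed, either $\Omega$ is a single point or $\Omega\subset\mathcal L$.

It remains to treat $\Omega\subset\mathcal L$ in the unbalanced case. Then $\xi_{-1}\to0$ along the trajectory, and
$$m_1v_1(x)=A_{1,-1}\xi_{-1}+O(|\xi_{-1}|^2),$$
with $A_{1,-1}$ injective. Let $\Pi$ be the orthogonal projection on $\ker A_{-1,1}=(\operatorname{range}A_{1,-1})^\perp$. The expansion gives $|\Pi v_1|=O(|v_1|^2)$ along the trajectory. So $\Pi y_{1,n}$ converges, by Lemma A.1.

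Any two points $y,y'\in\Omega$ therefore satisfy $\langle y_1-y_1',Q_1(y_1)-Q_1(y_1')\rangle=0$. Since $Q_1$ is strictly monotone, $y=y'$. This proves (a).

*Step 5: The center of a balanced game.* Order the coordinates by player, and pair coordinate $j$ with coordinate $j+\lceil d/2\rceil$ for $j\le\lfloor d/2\rfloor$. Paired coordinates belong to different players. The skew matrix with entries $\pm1$ on these pairs has corank $e$, where $e=0$ for even $d$ and $e=1$ for odd $d$. Hence $A$ has corank $e$ in almost every game.

At the center, $M=\Theta A\,DQ$ with $\Theta=\operatorname{diag}(\eta_i/m_i)$. The matrices $\Theta$ and $DQ$ are positive definite and commute, so $M$ is similar to a skew matrix. Its eigenvalue $0$ therefore has multiplicity $e$.

The polynomial $\Delta(M)$, formed without discarding an eigenvalue if $e=0$, is not identically zero on $\mathcal H$, by the computation in (F2). So, in almost every game, the only eigenvalues of $DF$ on the unit circle are $e$ copies of $1$.

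If $e=1$, let $k$ be a unit vector spanning $\ker A$. The condition $(m_iv_i)_i\in\mathbb Rk$ defines a smooth curve through $q$, parametrized by $\langle k,\xi\rangle$. On this curve, (HG) forces $v=0$. Thus, for both values of $e$, the zeros near the center form a manifold of dimension $e$.

*Step 6: The linear rate.* Let $\Sigma$ be the set of fully mixed equilibria $x\ne q$ with $\Delta(M)=0$. In a balanced game, it is countable by Steps 1–3. For entropic regularizers, $M$ is polynomial in $x$, so $\Sigma$ is also semialgebraic, and hence finite.

Suppose $x^*\notin\Sigma$. By Section C.1 or Step 5, the limit of $(y_n,y_{n-1/2})$ lies on a manifold of fixed points of $F$ whose transverse linearization $H$ has no eigenvalue of modulus one. Choose local coordinates $(s,\omega)$ in which this manifold is $\{\omega=0\}$. Then
$$\omega_{n+1}=(H+o(1))\omega_n,\qquad|s_{n+1}-s_n|=O(|\omega_n|).$$

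Split $\omega_n$ into its stable and unstable parts, with norms in which $H$ contracts the former and expands the latter. If the unstable part were the larger one at a sufficiently late time, it would remain so and grow geometrically. This contradicts $\omega_n\to0$. So the stable part eventually dominates, and it decays geometrically. Summing the increments of $s_n$ proves (b). ∎

### C.3. Proof of Theorem 3

*Step 1: A curve of equilibria that changes stability.* Give each player the actions $\pm1$ and the scores $(y_i,-y_i)$, so that the mean action is $X_i=\tanh y_i$. Let $u_i=X_iV_i$, where
$$V_1=(X_2-\tfrac12)X_4-X_3,\quad V_2=X_3,\quad V_3=X_1-X_2,\quad V_4=-(X_2-\tfrac12)X_1 .$$
Then $\sum_iX_iV_i=0$, so the game is harmonic. The points $X=(\frac12,\frac12,0,s)$ are equilibria. Along this line, the differentials of $V_2,V_3,V_4$ are independent, and $M/\eta$ has characteristic polynomial
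$$\nu\,\big(\nu^3+\tfrac32\nu-\tfrac9{16}s\big).$$
Near $s=0$, the cubic factor has two roots close to $\pm\mathrm i\sqrt{3/2}$. Its third root is real and crosses zero with positive derivative.

These properties persist in all nearby games of $\mathcal H$. Indeed, $V_2=V_3=V_4=0$ still defines a nearby smooth curve $y(s)$, and $V_1=0$ on it by (HG), since $X_1\ne0$.

Fix such a game, and shift $s$ so that the real root vanishes at $s=0$. There, $M$ has rank $3$ and a double zero eigenvalue. So, with $k=y'(0)$, there is a vector $k'$ such that $Mk'=k$. Consequently,
$$DF\,(k',k')=(k',k')+(k,k).$$

*Step 2: Local coordinates.* By (C.1), the linearization of $F$ transverse to its curve of fixed points has a simple eigenvalue $\mu(s)=1+bs+O(s^2)$, with $b>0$. For small $\eta$, and games close enough to the one above, the other six eigenvalues lie in the open unit disc. This uses $|z_+(\mathrm it)|^2=1-t^2+O(t^3)$.

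Choose coordinates $(s,w,\omega)\in\mathbb R\times\mathbb R\times\mathbb R^6$ along this spectral splitting, with $\partial_s=(k,k)$ and $\partial_w=(k',k')$ at the origin. In a suitable norm, and for some $\rho<1$,
$$\begin{aligned}s^+&=s+(1+O(|s|))w+O(|\omega|+w^2),\\ w^+&=\mu(s)w+O(w^2+|\omega|^2),\\ |\omega^+|&\le\rho|\omega|+O(w^2+|\omega|^2).\end{aligned}$$
For a small fixed $\epsilon>0$, the cone $|\omega|\le\epsilon w$ is therefore forward invariant near the origin. Inside it,
$$\tfrac12w\le s^+-s\le2w,\qquad w^+=(\mu(s)+O(w))\,w .\tag{C.2}$$
Also, $f(y_n)=w_n(k+O(\epsilon))$ in the cone, so $\operatorname{gap}(x_n)\asymp w_n$.

*Step 3: Shooting.* Take $K$ large and then $\tau>0$ small. Start from
$$y_1=y_{1/2}=y(-\tau)+\theta k',\qquad0\le\theta\le K\tau^2 .$$
These states lie in the cone, with $\theta/2\le w_1\le2\theta$ and $-2\tau\le s_1<0$.

As long as $s_n\le0$, (C.2) gives $\sum_{m<n}w_m\le4\tau$. Since $1-C\tau\le\mu(s_m)\le1$, it follows that
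$$w_1-C\tau^2\le w_n\le2w_1,$$
with $C$ independent of $K$. In particular, the trajectory stays near the origin during this time.

Let $U_+$ be the set of $\theta$ for which $s_n$ becomes positive. It is open. It contains $K\tau^2$, because for that value $w_n$ is bounded below while $s_n\le0$.

Let $U_-$ be the set of $\theta$ for which $s_n$ stays negative and has a negative limit. It contains $0$, and it is also open. Indeed, once $s_n<0$ and $w_n/s_n^2$ is small enough, $w$ contracts by a factor $1-b|s_n|/4$ per step. So $s$ moves by only $O(w_n/|s_n|)<|s_n|/2$ thereafter.

Since an interval is connected, some $\theta>0$ lies in neither set. For this $\theta$, we have $s_n\uparrow0$ and $0<w_n\to0$, so the trajectory converges. By (C.2), $w_{n+1}/w_n\to1$, and hence $\operatorname{gap}(x_n)^{1/n}\to1$. ∎
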